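\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Perfect fluids with non-local capillarity: uniform well-posedness, a sonic threshold and the Euler--Korteweg limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inviscid compressible fluids whose capillarity is given by a convolution, as in van der Waals' theory, or by Rohde's order parameter. The interaction potential may be any even probability density with a finite second moment. When its range tends to zero, we prove that the solution stays regular on every compact subinterval of the lifespan of the local Euler--Korteweg solution, and converges to it. We also give rates. The data may be large and rotational, and the pressure need not be monotone. The proof rests on an existence theorem which is uniform in the capillarity operator and requires no smoothness of its symbol. It requires instead that the flow be slower than high-frequency sound, and we show that this threshold is sharp.
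\end{abstract}

\section{Introduction}

\subsection{Presentation of the systems}

A liquid and its vapour can be described by a single density field, at the price of a non-monotone pressure law. Short waves must then be stabilized by a capillary force. Without viscosity, the density $\rho$ and the velocity $u$ obey
$$
\begin{cases}
\p_t\rho+\div(\rho u)=0,\\
\p_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)=\kappa\rho\nabla \mathcal D[\rho].
\end{cases}
$$
We work in $\R^d$ or in $\T^d=(\R/2\pi\mathbb Z)^d$, $d\geq1$. The coefficient $\kappa>0$ is constant and $P$ is any smooth function on an open interval $I\subset(0,\infty)$.

The choice $\mathcal D[\rho]=\Delta\rho$ gives the Euler--Korteweg system. Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved that it is locally well posed in $H^{s+1}\times H^s$ for $s>\frac d2+1$. Audiard and Haspot \cite{AH} obtained small global irrotational solutions for $d\geq3$.

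The Laplacian is meant to approximate an attraction of short range $1/\alpha$, namely (see \cite{R05})
$$
\mathcal D[\rho]=\alpha^2(\phi_\alpha*\rho-\rho),\qquad \phi_\alpha=\alpha^d\phi(\alpha\,\cdot),
$$
where the \emph{interaction potential} $\phi$ satisfies
\begin{equation}\label{pot}
\phi\geq0,\qquad \phi\text{ even},\qquad \int_{\R^d}\phi\,dz=1,\qquad \int_{\R^d}|z|^2\phi\,dz<\infty .
\end{equation}
A third choice, made by Rohde \cite{R10} for numerical purposes (see also \cite{NRS}), is $\mathcal D[\rho]=\alpha^2(c-\rho)$, where the order parameter $c$ solves $\Delta c+\alpha^2(\rho-c)=0$. Charve \cite{C} rewrote it as the previous model with the Bessel potential $\hat\phi(\xi)=(1+|\xi|^2)^{-1}$, and we use this reformulation.

For viscous fluids the limit $\alpha\to\infty$ has been studied in detail. Charve and Haspot \cite{CH} treated the Gaussian potential, and Charve \cite{C} proved the convergence conjectured by Rohde for the order-parameter model. Both results concern small data and use norms with a frequency threshold at $|\xi|=\alpha$. Giesselmann, Lattanzio and Tzavaras \cite{GLT} gave a relative energy proof of convergence. We refer to \cite{OW} and its references for weak solutions.

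Without viscosity, Elbar, Gwiazda, Skrzeczkowski and \'Swierczewska-Gwiazda \cite{EGSS} studied measure-valued solutions in a high-friction regime. To our knowledge, it has not been shown, even for Rohde's model, that regular inviscid solutions exist on a time interval independent of $\alpha$. There are two obstacles. First, the non-local system is not dispersive at high frequencies: it behaves like a gas with sound speed of order $\alpha$, and the lifespan given by hyperbolic theory degenerates as $\alpha\to\infty$. Second, under \eqref{pot} alone the operator $\nabla\phi_\alpha*$ need not be bounded on $L^2$. It is then not a harmless source term, and well-posedness is in question even for fixed $\alpha$. We address both points.

\subsection{Statement of the results}

Fix $\bar\rho\in I$, and set $q=\rho-\bar\rho$, $U=(q,u)$ and $g'(\rho)=P'(\rho)/\rho$. All the above models have the form
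$$
\begin{cases}
\p_tq+\div(\rho u)=0,\\
\p_tu+u\cdot\nabla u+\nabla g(\rho)+\nabla m(D)q=0,
\end{cases}\leqno{(E_m)}
$$
for some Fourier multiplier $m$. The density of a solution is always required to stay in a compact subset of $I$. We write $\jp\xi=(1+|\xi|^2)^{1/2}$.

\begin{defi}
Let $A\geq1$ and $r\geq0$. An even Borel function $m:\R^d\to[0,\infty)$ is \emph{admissible, with weight $\mu$,} if
$$A^{-1}\mu(\xi)^2\leq 1+m(\xi)\leq A\mu(\xi)^2\quad\text{for all }\xi,$$
where $\mu$ is radial, $\mu(0)=1$, $\mu$ is nondecreasing in $|\xi|$ and $\mu/\jp\xi^r$ is nonincreasing in $|\xi|$. The space $X^\sigma=X^\sigma_\mu$ is defined by the norm
$$\|(q,u)\|_{X^\sigma}^2=\|\mu(D)q\|_{H^\sigma}^2+\|u\|_{H^\sigma}^2 .$$
\end{defi}

Only the size of $m$ is restricted. Given $m_*\geq0$ and $R>0$, we assume that
\begin{equation}\label{mstar}
m(\xi)\geq m_*\quad\text{for }|\xi|\geq R,
\end{equation}
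and we define the \emph{subsonic region}
$$\cO=\{(\rho,u)\in I\times\R^d:\ |u|^2<P'(\rho)+m_*\rho\}.$$

\begin{thm}\label{th1}
Let $s>\frac d2+1$ with $s\geq r+1$, let $\cK\subset\cO$ be compact and let $N>0$. There are $T,C>0$, depending only on $d,s,r,A,m_*,R,P,\bar\rho,\cK$ and $N$, with the following property. Let $m$ be admissible and satisfy \eqref{mstar}. If $\|U_0\|_{X^s}\leq N$ and $(\rho_0,u_0)$ takes its values in $\cK$, then $(E_m)$ has a unique solution $U\in C([0,T];X^s)$ with data $U_0$. It stays in a fixed compact subset of $\cO$, and any two such solutions satisfy
$$
\sup_{[0,T]}\|U\|_{X^s}\leq C\|U_0\|_{X^s},\qquad \sup_{[0,T]}\|U-U'\|_{X^0}\leq C\|U_0-U_0'\|_{X^0}.
$$
The map $U_0\mapsto U$ is continuous from this subset of $X^s$ to $C([0,T];X^s)$.
\end{thm}

\begin{rem}
If $m(\xi)\to\infty$, then $m_*$ can be taken arbitrarily large and the subsonic condition is no restriction. This covers fractional and higher-order capillarity $m=\kappa|\xi|^{2r}$ for every $r>0$. For $r=1$ we recover the constant-capillarity case of \cite{BDD}, with $s\geq2$ if $d=1$.
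\end{rem}

For a potential satisfying \eqref{pot} and $\alpha\geq1$, put
$$
m_\alpha(\xi)=\kappa\alpha^2\int\Big(1-\cos\frac{z\cdot\xi}\alpha\Big)\phi(z)\,dz,\qquad m_\infty(\xi)=\frac\kappa2\int(z\cdot\xi)^2\phi(z)\,dz .
$$
Then $(E_{m_\alpha})$ is the non-local model. If $\int z_iz_j\phi\,dz=2\delta_{ij}$, as for the Bessel potential, then $(E_{m_\infty})$ is the Euler--Korteweg system; otherwise it is its anisotropic version. We denote by $X^\sigma_\alpha$ the space with weight $\mu_\alpha=\min(\jp\xi,\alpha)$. It is a Sobolev counterpart of the hybrid spaces of \cite{C,CH}, and $X^\sigma_\infty=H^{\sigma+1}\times H^\sigma$.

\begin{thm}\label{th2}
Assume \eqref{pot}, $s>\frac d2+1$ and $s\geq2$. Let $U_0\in H^{s+1}\times H^s$, with $\rho_0$ valued in $I$. Let $U$ be the solution of $(E_{m_\infty})$ and $T^*$ its lifespan. For every $T<T^*$ and all large $\alpha$, the system $(E_{m_\alpha})$ has a unique solution $U_\alpha\in C([0,T];H^s)$ with data $U_0$, and
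$$\lim_{\alpha\to\infty}\ \sup_{[0,T]}\|U_\alpha-U\|_{X^s_\alpha}=0 .$$
If moreover $\int|z|^{2+\beta}\phi\,dz<\infty$ with $0<\beta\leq2$, and $s\geq2+\beta$, then
$$\sup_{[0,T]}\|U_\alpha-U\|_{X^{s-2-\beta}_\alpha}\leq C\alpha^{-\beta}.$$
For Rohde's model the moment condition holds with $\beta=2$, and the order parameter satisfies $c_\alpha-\rho\to0$ in $C([0,T];H^{s+1})$.
\end{thm}

\begin{rem}
The data may contain both phases and cross the region where $P'<0$. If $U$ is global, as in \cite{AH}, the lifespan of $U_\alpha$ tends to infinity.
\end{rem}

\begin{rem}
Let $\beta=2$ and linearize both systems at a constant state. For $1\ll|\xi|\ll\alpha$, their time frequencies differ by an amount of order $|\xi|^4/\alpha^2$. Thus neither the rate $\alpha^{-2}$ nor the loss of four derivatives can be improved for the linearized systems.
\end{rem}

Our last result shows that the strict inequality defining $\cO$ cannot be relaxed.

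\begin{thm}\label{th3}
Consider $(E_{m_1})$ on $\T^d$, $d\geq2$, with $\bar\rho=1$ and $P'(1)\geq0$. There are a potential satisfying \eqref{pot} and a smooth steady shear flow $\bar U=(0,\bar u)$, with
$$\max|\bar u|^2=P'(1)+\kappa,$$
such that the following property fails for all $s>\frac d2+1$ and all $T,C,\varepsilon>0$:
\begin{itemize}
\item[$(S)$] every smooth $U_0$ with $\|U_0-\bar U\|_{H^s}\leq\varepsilon$ generates a solution on $[0,T]$ such that $\|U(t)\|_{H^s}\leq C$ and $\|U(t)-\bar U\|_{L^2}\leq C\|U_0-\bar U\|_{L^2}$.
\end{itemize}
\end{thm}

Since $m_1(\xi)\to\kappa$ at infinity, Theorem \ref{th1} applies with $\mu=1$, $r=0$ and any $m_*\in[0,\kappa)$. Hence $(S)$ does hold, for suitable $T,C,\varepsilon$, around $(0,\tau\bar u)$ whenever $0\leq\tau<1$.

\subsection{Outline of the paper}

Section 2 proves Theorem \ref{th1}. Since $m$ is rough, we never commute $m(D)$ with the transport operator. We keep the transport inside the acoustic Hamiltonian, which is positive in the subsonic region. We also do without the density-dependent gauges of \cite{BDD}. Conjugating by powers of the generator, a device going back to Kato \cite{K70}, gives bounds in a scale of spaces which depends on $m$. These imply almost orthogonality estimates, and hence Sobolev bounds, which do not. Sections 3 and 4 prove Theorems \ref{th2} and \ref{th3}. The appendix contains the Fourier estimates we use.

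\section{Proof of Theorem \ref{th1}}

\subsection{Reformulation of the system}

Fix $s_0\in(\frac d2+1,s)$. In this section, constants depend on $m$ and $\mu$ only through $A,r,m_*,R$. We use the following notation; on $\T^d$, Fourier integrals are sums.
\begin{itemize}
\item A \emph{weight of index $N_0$} is a positive radial locally Lipschitz function $\theta$ with $\jp\xi|\nabla\theta|\leq N_0\theta$. For instance $\mu$ has index $r$. We set $\|f\|_{H(\theta)}=\|\theta(D)f\|_{L^2}$.
\item $|b|_j$ is the total mass of the measure $\jp\xi^j|\hat b|$. Thus $|b|_0\lesssim\|b\|_{H^{s_0-1}}$ and $|b|_1\lesssim\|b\|_{H^{s_0}}$, and constants have finite norm.
\item $T_b$ is the symmetric paraproduct defined in the appendix, and $R_b=b-T_b$.
\end{itemize}

Both a solution and the difference of two solutions will be seen as solutions $W=(n,w)$ of
$$
\begin{cases}
\p_tn+\div(T_vn+T_\rho w)=F,\\
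\p_tw+T_v\cdot\nabla w+\nabla\big(m(D)n+T_\gamma n\big)=G,
\end{cases}\qquad\gamma=g'(\rho).\leqno{(L)}
$$
We assume that $(\rho,v)$ takes its values in a compact set $\cK'\subset\cO$ and that on $[0,T]$
\begin{equation}\label{coef}
|\rho|_1+|\gamma|_1+|v|_1+|\p_t\rho|_0+|\p_t\gamma|_0+|\mu(D)^{-1}\p_tv|_0\leq K,
\end{equation}
each of the six functions being continuous in time for its norm.

Let us check this when $v=u$ and $U$ is a solution of $(E_m)$, bounded in $X^s$, with values in $\cK'$. Since $\mu\leq\jp\xi^r$, the equations bound $\p_tU$ in $X^{s-r-1}$, so $U\in C([0,T];X^{s_0})$. They also bound $\p_t\rho$, $\p_t\gamma$ and $\mu(D)^{-1}\p_tu$ in $H^{s_0-1}$, because $m/\mu\leq A\mu$. Hence \eqref{coef} holds, and \emph{$K$ depends only on $\cK'$ and $\sup_t\|U\|_{X^{s_0}}$}.

\begin{prop}\label{plin}
Let $\sigma\geq0$ and $T\leq T_0$. If $W\in L^\infty(0,T;X^\sigma)$ solves $(L)$, then for $t\in[0,T]$
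$$
\|W(t)\|_{X^\sigma}\leq C(\sigma,K,\cK',T_0)\Big(\|W(0)\|_{X^\sigma}+\int_0^t\|(F,G)\|_{X^\sigma}\,d\tau\Big).
$$
\end{prop}

\subsection{Acoustic estimates}

Fix an integer $k>\sigma$. Let $\lambda\geq1$ be a constant to be chosen, and let $\Pi$ be the projection on the frequencies $|\xi|\leq\lambda$. Define
$$
M=m(D)+T_\gamma+\lambda\Pi,\qquad B=-\div T_\rho\nabla+\lambda^2\Pi,
$$
$$
\cH=\begin{pmatrix}M&T_v\cdot\nabla\\-\div T_v&B\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \cA=J\cH .
$$
The operator $\cH$ is symmetric. It acts on pairs $Z=(n,\psi)$ of real functions, in the spaces
$$
Y(\theta)=H(\mu\theta)\times H(\jp\xi\theta),\qquad Y^*(\theta)=H(\theta/\mu)\times H(\theta/\jp\xi).
$$

\begin{lem}\label{lcoer}
One can choose $\lambda=\lambda(k,K,\cK')$ so that, for all weights $\theta$ of index $(k+1)(r+1)$,
\begin{equation}\label{coer}
\big(\theta(D)\cH Z,\theta(D)Z\big)_{L^2}\geq C^{-1}\|Z\|^2_{Y(\theta)} .
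\end{equation}
The operators $\cH:Y(\theta)\to Y^*(\theta)$ and $B:H(\jp\xi\theta)\to H(\theta/\jp\xi)$ are isomorphisms, of class $C^1$ in time. They are bounded by $C(k,K,\cK')$, as are their inverses and their time derivatives.
\end{lem}

\noindent\textbf{Proof.} The bounds on $\cH$, $B$ and their time derivatives follow from \eqref{coef} and Lemma \ref{lpara}(i). The operator $T_{\p_tv}$ costs a factor $\mu$, which is exactly what the off-diagonal entries can afford.

Let $(n',\psi')=\theta(D)Z$ and $f=(n',\nabla\psi')$. By Lemma \ref{lpara}(ii), the left-hand side of \eqref{coer} is at least
\begin{multline*}
\big((m(D)-m_*+\lambda\Pi)n',n'\big)+\lambda^2\|\Pi\psi'\|_{L^2}^2\\
+\int\Big((m_*+\gamma)n'^2+2n'\,v\cdot\nabla\psi'+\rho|\nabla\psi'|^2\Big)dx-C\|f\|_{L^2}\|f\|_{H^{-1}} .
\end{multline*}
On $\cK'$ we have $\rho(m_*+\gamma)=P'(\rho)+m_*\rho>|v|^2$. The second line is therefore at least $\delta\|f\|_{L^2}^2-C_1\|f\|_{H^{-1}}^2$, with $\delta>0$ and $C_1$ independent of $\lambda$. We are left with the two symbols
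$$
m-m_*+\lambda\mathbf 1_{|\xi|\leq\lambda}+\delta-C_1\jp\xi^{-2}\qquad\text{and}\qquad\lambda^2\mathbf 1_{|\xi|\leq\lambda}+\delta|\xi|^2-C_1 .
$$
Take $\lambda\geq R+m_*+C_1+1$ with $\lambda^2\geq2C_1/\delta$. By \eqref{mstar}, these symbols are bounded below by multiples of $1+m$ and $\jp\xi^2$ respectively. This proves \eqref{coer}. The Lax--Milgram theorem gives the invertibility of $\cH$, and that of $B$ on taking $n=0$. $\blacksquare$

\medskip
Let $\Delta_j$, $j\geq0$, be the projection on the frequencies $2^j\leq\jp\xi<2^{j+1}$.

\begin{prop}\label{pac}
If $Z\in L^\infty(0,T;Y(1))$ solves $\p_tZ=\cA Z+\cF$, then
$$
\|Z(t)\|_{Y(\jp\xi^\sigma)}\leq C\Big(\|Z(0)\|_{Y(\jp\xi^\sigma)}+\int_0^t\|\cF\|_{Y(\jp\xi^\sigma)}\,d\tau\Big).
$$
\end{prop}

\noindent\textbf{Proof.} Let $\omega=\jp\xi\mu$ and $Y_j=Y(\omega^j)$. The matrix $J$ is an isometry from $Y^*(\theta)$ onto $Y(\theta/\omega)$. By Lemma \ref{lcoer}, $\cA(t):Y_j\to Y_{j-1}$ is thus a $C^1$ family of isomorphisms for $0\leq j\leq k$, with uniform bounds.

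\emph{Step 1: existence in $Y_0$.} Let $\cC(t)$ be a continuous family of bounded operators on $Y_0$, and consider
\begin{equation}\label{pert}
\p_tZ=(\cA+\cC)Z+\cF .
\end{equation}
Project the data and the right-hand side on a ball of frequencies. The projection $E$ commutes with $J$, so $(EJ\cH Z,\cH Z)=(JE\cH Z,E\cH Z)=0$. The solution of the resulting ordinary differential equation therefore satisfies
\begin{equation}\label{ener}
\frac d{dt}(\cH Z,Z)=((\p_t\cH)Z,Z)+2\big(E(\cC Z+\cF),\cH Z\big)\leq C\|Z\|_{Y_0}\big(\|Z\|_{Y_0}+\|\cF\|_{Y_0}\big).
\end{equation}
By \eqref{coer}, Gronwall's lemma and weak compactness, \eqref{pert} has a solution in $L^\infty(Y_0)$, bounded by $C(\|Z(0)\|_{Y_0}+\|\cF\|_{L^1(Y_0)})$.

\emph{Step 2: uniqueness.} Let $Z\in L^\infty(Y_0)$ solve $\p_tZ=\cA Z$ with $Z(0)=0$. Then $\tilde Z=\cA^{-1}Z$ belongs to $L^\infty(Y_1)\cap W^{1,\infty}(Y_0)$. It solves \eqref{pert} with $\cF=0$ and $\cC=-\cA^{-1}\p_t\cA$, which is bounded on $Y_0$. This regularity justifies \eqref{ener} with $E=1$, so $\tilde Z=0$. Hence $\cA$ has a propagator $S(t,\tau)$, bounded on $Y_0$, and Duhamel's formula holds.

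\emph{Step 3: the bound in $Y_k$.} The operator $\cC=\p_t(\cA^k)\cA^{-k}$ is bounded on $Y_0$. Given $Z_\tau\in Y_k$, let $\tilde Z$ be the solution of \eqref{pert} from Step 1, with this $\cC$, with $\cF=0$, and with data $\cA(\tau)^kZ_\tau$ at time $\tau$. Then $Z=\cA^{-k}\tilde Z$ solves $\p_tZ=\cA Z$, so $Z=S(t,\tau)Z_\tau$. Thus $S(t,\tau)$ is bounded on $Y_k$.

\emph{Step 4: Sobolev norms.} The weight $\omega$ is comparable to a constant $\omega_j$ on the $j$-th dyadic shell. Since $\mu$ is nondecreasing, $\omega_l/\omega_j\lesssim2^{l-j}$ for $l\leq j$. The bounds in $Y_0$ and $Y_k$ give
$$
\|\Delta_jS(t,\tau)\Delta_l\|_{Y_0\to Y_0}\leq C\min\big(1,2^{-k(j-l)}\big).
$$
For $0<\sigma<k$, the sequence $2^{\sigma i}\min(1,2^{-ki})$ is summable over $i\in\mathbb Z$. By Schur's test, $S(t,\tau)$ is bounded on $Y(\jp\xi^\sigma)$. For $\sigma=0$ this is already known. Duhamel's formula concludes the proof. $\blacksquare$

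\subsection{Vorticity and proof of Proposition \ref{plin}}

Let $D_t=\p_t+T_v\cdot\nabla$. We have
$$
[D_t,\p_i]=-T_{\p_iv}\cdot\nabla,\qquad[D_t,T_\rho]=T_{\p_t\rho}+T_v\cdot T_{\nabla\rho}+[T_v,T_\rho]\cdot\nabla .
$$
By Lemma \ref{lpara}, these operators have order $1$ and $0$ on the whole Sobolev scale, and $[D_t,\Pi]$ is smoothing. Hence $[D_t,\div T_\rho]$ has order $1$ and $[D_t,B]$ has order $2$.

Define the acoustic potential $\psi$ by
$$B\psi=-\div T_\rho w,\qquad\text{so that}\quad\|\psi\|_{H^{\sigma+1}}\leq C\|w\|_{H^\sigma}.$$
The first equation of $(L)$ becomes $\p_tn=-\div T_vn+B\psi+F$. The second reads $D_tw+\nabla Mn=G+\lambda\nabla\Pi n$. Applying $-\div T_\rho$ to it gives
$$
B(D_t\psi+Mn)=\lambda^2\Pi Mn-\div T_\rho(G+\lambda\nabla\Pi n)-[D_t,\div T_\rho]w-[D_t,B]\psi .
$$
The computation is legitimate because $\p_tw\in L^1(H^{\sigma-r-1})$ and Lemma \ref{lcoer} covers the weight $\jp\xi^{\sigma-r-1}$. The right-hand side is bounded in $H^{\sigma-1}$ by $Ce(t)$, where
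$$e(t)=\|W(t)\|_{X^\sigma}+\|(F,G)(t)\|_{X^\sigma}.$$
Inverting $B$, we see that $Z=(n,\psi)$ solves $\p_tZ=\cA Z+\cF$ with $\|\cF\|_{Y(\jp\xi^\sigma)}\leq Ce$. So Proposition \ref{pac} applies to $Z$.

The vorticity $\curl w=(\p_iw_j-\p_jw_i)_{i,j}$ satisfies
$$D_t\curl w=\curl G+[D_t,\curl]w,$$
with a right-hand side bounded by $Ce$ in $H^{\sigma-1}$. By Lemma \ref{lpara}(ii), $\theta(D)T_v\cdot\nabla\theta(D)^{-1}-v\cdot\nabla$ is bounded on $L^2$. We may thus apply the usual $L^2$ transport estimate to $\theta(D)\curl w$, with $\theta=\jp\xi^{\sigma-1}/(1+\varepsilon\jp\xi)$, and let $\varepsilon\to0$.

Finally, $(L)$ gives directly $\|\p_tw\|_{H^{\sigma-r-1}}\leq Ce$. Altogether,
\begin{multline}\label{four}
\|\mu(D)n(t)\|_{H^\sigma}+\|\psi(t)\|_{H^{\sigma+1}}+\|\curl w(t)\|_{H^{\sigma-1}}+\|w(t)\|_{H^{\sigma-r-1}}\\
\leq C\Big(\|W(0)\|_{X^\sigma}+\int_0^te\,d\tau\Big).
\end{multline}

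It remains to recover $w$. Since $\rho$ is bounded below, Lemma \ref{lpara}(ii) gives
$$\|f\|_{H^{\sigma-1}}\leq C\big(\|T_\rho f\|_{H^{\sigma-1}}+\|f\|_{H^{\sigma-2}}\big).$$
We apply this to $f=\div w$, for which $T_\rho f=-B\psi-T_{\nabla\rho}\cdot w$, and obtain
$$\|w\|_{H^\sigma}\leq C\big(\|\psi\|_{H^{\sigma+1}}+\|\curl w\|_{H^{\sigma-1}}+\|w\|_{H^{\sigma-1}}\big).$$
By interpolation, the last norm may be replaced by $\|w\|_{H^{\sigma-r-1}}$. So the left-hand side of \eqref{four} controls $\|W(t)\|_{X^\sigma}$, and Gronwall's lemma ends the proof. $\blacksquare$

\subsection{Nonlinear estimates}

\begin{prop}\label{pnl}
Let $T\leq T_0$, and let $U\in L^\infty(0,T;X^s)$ solve $(E_m)$ with $(\rho,u)$ valued in $\cK'$.

(a) If $\sigma\geq0$ and $U\in L^\infty(0,T;X^\sigma)$, then
$$\sup_t\|U\|_{X^\sigma}\leq C\|U(0)\|_{X^\sigma},$$
where $C$ depends on $\sigma$, $\cK'$, $T_0$ and $\sup_t\|U\|_{X^{s_0}}$.

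(b) Let $U'\in L^\infty(0,T;X^s)$ solve $(E_m)$ with a force $f$ on the right-hand side of the second equation. If $0\leq\sigma\leq s-r-1$, then
$$\sup_t\|U-U'\|_{X^\sigma}\leq C\big(\|U(0)-U'(0)\|_{X^\sigma}+\|f\|_{L^1(H^\sigma)}\big),$$
where $C$ depends on $\sigma$, $\cK'$, $T_0$, the $L^\infty(X^s)$ norms of $U$ and $U'$, and a compact subset of $I$ containing the values of $\rho'$.
\end{prop}

\noindent\textbf{Proof.} (a) The pair $W=U$ solves $(L)$ with $v=u$ and
$$
F=-\div(qu-T_qu-T_uq),\qquad G=-R_u\cdot\nabla u+T_{\nabla\gamma}q-R_\gamma\nabla q .
$$
Lemmas \ref{lpara}(i) and \ref{lprod}(i) give
$$
\|(F,G)\|_{X^\sigma}\lesssim\big(|u|_1+|\gamma|_1\big)\|U\|_{X^\sigma}+|q|_1\|\gamma-g'(\bar\rho)\|_{H^\sigma}.
$$
The composition estimate \cite[Chapter 2]{BCD} gives $\|\gamma-g'(\bar\rho)\|_{H^\sigma}\leq C(\sigma,\cK')\|q\|_{H^\sigma}$. We conclude by Proposition \ref{plin} and Gronwall's lemma.

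(b) Write $U'=(q',u')$, $\gamma'=g'(\rho')$ and $(n,w)=U-U'$. We have
$$\rho u-\rho'u'=\rho w+u'n,\qquad\nabla g(\rho)-\nabla g(\rho')=\gamma\nabla n+(\gamma-\gamma')\nabla q'.$$
Hence $(n,w)$ solves $(L)$, with the same coefficients as in (a) and with
\begin{align*}
F&=-\div\big(R_qw+R_{u'}n-T_wn\big),\\
G&=-f-R_u\cdot\nabla w-w\cdot\nabla u'+T_{\nabla\gamma}n-R_\gamma\nabla n-(\gamma-\gamma')\nabla q' .
\end{align*}
We apply the first inequality of Lemma \ref{lprod}(ii) to $R_qw$ and $T_wn$, and the second to $R_{u'}n$:
$$
\|\mu(D)F\|_{H^\sigma}\lesssim\big(\|\mu(D)q\|_{H^s}+\|\mu(D)n\|_{H^s}\big)\|w\|_{H^\sigma}+\|u'\|_{H^s}\|\mu(D)n\|_{H^\sigma}.
$$
For $G$ we use Lemmas \ref{lpara}(i) and \ref{lprod}(iii), together with $\gamma-\gamma'=n\int_0^1g''(\rho'+\tau n)\,d\tau$. This gives $\|G\|_{H^\sigma}\leq\|f\|_{H^\sigma}+C\|(n,w)\|_{X^\sigma}$, and we conclude as in (a). $\blacksquare$

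\subsection{Existence and uniqueness}

Uniqueness and the estimate in $X^0$ follow from Proposition \ref{pnl}(b), once a subsonic solution has been constructed. Choose $\varepsilon>0$ such that the closed $3\varepsilon$-neighbourhood $\cK'$ of $\cK$ lies in $\cO$. We construct solutions for all data of norm at most $N$ whose values are within distance $\varepsilon$ of $\cK$.

\emph{Approximation.} Let $\nu\geq R$. Let $(m^\nu,\mu^\nu)$ be equal to $(m,\mu)$ for $|\xi|\leq\nu$ and to $(m,\mu)(\nu e_1)$ otherwise. This pair is admissible and satisfies \eqref{mstar}, with the same constants. Let $U_0^\nu$ be the projection of $U_0$ on $|\xi|\leq\nu$. For large $\nu$, its values are within $2\varepsilon$ of $\cK$.

The system $(E_{m^\nu})$ is the Euler system with pressure $P(\rho)+\frac12m(\nu e_1)\rho^2$, plus a linear term which is bounded on every Sobolev space. This pressure has positive derivative on $\cO$. Fix an integer $s'\geq s+1$. By the theory of symmetric hyperbolic systems \cite{K75}, there is a solution $U^\nu$ with data $U_0^\nu$, continuous in $H^{s'}$. It can be continued as long as it stays bounded in $H^{s'}$ with values in a compact subset of $\cO$.

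\emph{Uniform lifespan.} Here the norms are those of the weight $\mu^\nu\leq\mu$. Choose $\varepsilon_0\leq1$, by Sobolev embedding, so that the inequality
\begin{equation}\label{boot}
\|U^\nu(t)-U_0^\nu\|_{X^{s_0}}\leq\varepsilon_0
\end{equation}
keeps the values in $\cK'$. As long as $t\leq1$ and \eqref{boot} holds, Proposition \ref{pnl}(a) gives
\begin{equation}\label{tame}
\|U^\nu(t)\|_{X^\sigma}\leq C\|U_0^\nu\|_{X^\sigma},\qquad\sigma\in\{s,s+1,s'\}.
\end{equation}
Then $\|\p_tU^\nu\|_{X^{s-r-1}}\leq C$. By interpolation, the left-hand side of \eqref{boot} is at most $Ct^a$, with $a=\min(1,\frac{s-s_0}{r+1})$. Choose $T\leq1$ with $CT^a\leq\varepsilon_0/2$. By continuity, $U^\nu$ exists and satisfies \eqref{boot} and \eqref{tame} on $[0,T]$.

\emph{Passage to the limit.} By Ascoli's theorem, a subsequence of $U^\nu$ converges in $C([0,T];C^1_{loc})$, and weakly in $H^s$ at each time. The local terms of the system pass to the limit. So does $\nabla m^\nu(D)q^\nu$, as we see by testing against functions with compactly supported Fourier transform. The limit $U$ solves $(E_m)$. By Fatou's lemma, $\|U(t)\|_{X^\sigma}\leq C\|U_0\|_{X^\sigma}$ for $\sigma=s$, and also for $\sigma=s+1$ if $U_0\in X^{s+1}$.

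\emph{Continuity.} We use frequency envelopes, as in \cite{IT}. Let $V_0^l=\sum_{j\leq l}\Delta_jU_0$. Since $\|V_0^l-U_0\|_{L^\infty}\lesssim2^{-l}N$, these data generate solutions $V^l$ on $[0,T]$ for $l\geq l_0(N,\varepsilon)$. Using Proposition \ref{pnl}(b) and the bound in $X^{s+1}$,
$$
\|\Delta_lU(t)\|_{X^s}\lesssim2^{ls}\|(U-V^l)(t)\|_{X^0}+2^{-l}\|V^l(t)\|_{X^{s+1}}\leq C\sum_{j\geq0}2^{-|j-l|}\|\Delta_jU_0\|_{X^s}.
$$
With $\Delta_{\geq L}=\sum_{j\geq L}\Delta_j$, we deduce that for $L\geq l_0$
\begin{equation}\label{tail}
\sup_{[0,T]}\|\Delta_{\geq2L}U\|_{X^s}\leq C\big(\|\Delta_{\geq L}U_0\|_{X^s}+2^{-L}N\big).
\end{equation}
We already have continuity in $X^0$, both in time and with respect to the data. Estimate \eqref{tail} upgrades both to $X^s$. Theorem \ref{th1} is proved. $\blacksquare$

\section{The local limit (Theorem \ref{th2})}

Write $\hat\phi(\xi)=\int\cos(z\cdot\xi)\phi(z)\,dz$. Since $\phi$ is a probability density, its covariance matrix is positive definite, $\hat\phi(\xi)<1$ for $\xi\neq0$, and $\hat\phi\to0$ at infinity. Hence $1-\hat\phi(\xi)$ is comparable to $\min(|\xi|^2,1)$, and
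\begin{equation}\label{size}
C^{-1}\min(|\xi|^2,\alpha^2)\leq m_\alpha(\xi)\leq C\min(|\xi|^2,\alpha^2),\qquad1\leq\alpha\leq\infty .
\end{equation}
So $m_\alpha$ is admissible with weight $\mu_\alpha$, with $r=1$ and with $A$ independent of $\alpha$. In particular, Theorem \ref{th1} provides the maximal solution $U$.

Fix $T<T^*$. Let $\cK\subset I\times\R^d$ be a compact neighbourhood of the closure of the range of $(\rho,u)$ on $[0,T]$, and let $N=1+\sup_{[0,T]}\|U\|_{X^s_\infty}$. Take $m_*$ so large that $\cK\subset\cO$. By \eqref{size}, there is $R$ such that $m_\alpha$ satisfies \eqref{mstar} for all $\alpha\geq R$. Let $\tau$ be the corresponding time from Theorem \ref{th1}. It does not depend on $\alpha$.

The function $U$ solves $(E_{m_\alpha})$ with the force
$$f_\alpha=\nabla(m_\alpha-m_\infty)(D)q .$$
We have $0\leq m_\alpha\leq m_\infty$, $m_\alpha\to m_\infty$ pointwise, and $q\in C([0,T];H^3)$. By dominated convergence, $f_\alpha\to0$ in $L^1(0,T;L^2)$.

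Suppose that $U_\alpha$ exists up to a time $t_0<T$ and that $\|(U_\alpha-U)(t_0)\|_{X^s_\alpha}\to0$. This holds for $t_0=0$. For large $\alpha$, Theorem \ref{th1} extends $U_\alpha$ up to $t_1=\min(t_0+\tau,T)$, with uniform bounds. By Proposition \ref{pnl}(b), $U_\alpha-U\to0$ in $L^\infty(t_0,t_1;X^0_\alpha)$. Then \eqref{tail} gives, for every large $L$,
$$
\limsup_{\alpha\to\infty}\ \sup_{[t_0,t_1]}\|U_\alpha-U\|_{X^s_\alpha}\leq C\Big(\sup_{[0,T]}\|\Delta_{\geq L}U\|_{X^s_\infty}+2^{-L}N\Big).
$$
The right-hand side tends to zero as $L\to\infty$. After finitely many such steps we obtain existence and convergence on $[0,T]$.

For the rate, the inequality $|1-\cos y-y^2/2|\leq C|y|^{2+\beta}$ gives $|m_\alpha-m_\infty|\leq C\alpha^{-\beta}|\xi|^{2+\beta}$. Therefore
$$\|f_\alpha\|_{H^{s-2-\beta}}\leq C\alpha^{-\beta}\|q\|_{H^{s+1}},$$
and we apply Proposition \ref{pnl}(b) on $[0,T]$ with $\sigma=s-2-\beta$.

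The Bessel potential is positive and decays exponentially, so all its moments are finite. For Rohde's model,
$$c_\alpha-\rho=\phi_\alpha*(q_\alpha-q)+(\phi_\alpha*q-q).$$
The first term tends to zero in $C([0,T];H^{s+1})$ because $\jp\xi/(1+|\xi|^2/\alpha^2)\leq2\mu_\alpha$. So does the second, because $q\in C([0,T];H^{s+1})$. $\blacksquare$

\section{The sonic threshold (Theorem \ref{th3})}

We make two sound waves stand still in two opposite streams, and couple them through singularities of the potential. This is a resonance between waves of positive and negative energy, a mechanism familiar from the theory of parallel flows \cite{Ca}.

Let $\Gamma$ be the Bessel kernel with symbol $\jp\xi^{-1/2}$. It is a radial probability density with exponential decay. The potential
$$\phi(z)=\tfrac12\big(\Gamma(z-\pi e_2)+\Gamma(z+\pi e_2)\big)$$
satisfies \eqref{pot}, and on the torus $\phi*f=(\jp D^{-1/2}f)(\cdot+\pi e_2)$.

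Set $a=(P'(1)+\kappa)^{1/2}$. Let $\bar u=V(x_2)e_1$, where $V$ is smooth and periodic, $|V|\leq a$, $V=-a$ on $[0,1]$ and $V=a$ on $[\pi,\pi+1]$. Then $\bar U=(0,\bar u)$ is a steady solution. The linearized system is $\p_tW=\cL W$, where
$$
\cL(n,w)=\big(-V\p_1n-\div w,\ -V\p_1w-V'w_2e_1-a^2\nabla n+\kappa\nabla\phi*n\big).
$$
For an integer $k\geq1$, let $L^2_k$ be the subspace of $L^2$ with frequency $\xi_1=k$. On $L^2_k$, the terms containing $V$ are bounded. The rest of $\cL$ is skew-adjoint for the squared norm $((P'(1)+m_1(D))n,n)+\|w\|^2_{L^2}$, which is equivalent to that of $L^2$. So $\cL$ generates a group on $L^2_k$, and weak solutions are unique there.

Assume $(S)$. Let $W_0$ be smooth and real, and let $U^\delta$ be the solution with data $\bar U+\delta W_0$. Then $(U^\delta-\bar U)/\delta$ is bounded by $C\|W_0\|_{L^2}$ in $L^\infty(L^2)$. By interpolation, $U^\delta\to\bar U$ in $L^\infty(W^{1,\infty})$ as $\delta\to0$, so the nonlinear terms are $o(\delta)$ in $L^2$. Any weak limit of $(U^\delta-\bar U)/\delta$ therefore solves the linearized system with data $W_0$. By linearity and density,
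\begin{equation}\label{group}
\|e^{t\cL}\|_{L^2_k\to L^2_k}\leq C'\quad\text{for }0\leq t\leq T,\text{ uniformly in }k.
\end{equation}

We now build an approximate eigenfunction. Let $n$ and $w_1$ be equal to $e^{ikx_1}$ times functions of $x_2$ which are bounded in $C^\infty$, and let $w_j=0$ for $j\geq2$. Then $\jp D^{-1/2}n=k^{-1/2}n+O(k^{-5/2})$, and the components $w_j$, $j\geq2$, of $\cL(n,w)$ are $O(1)$. In the variables $y_\pm=n\pm w_1/a$, the other two components are
$$
-ik(V\pm a)y_\pm\pm i\lambda_k\,(y_++y_-)(\cdot+\pi e_2)+O(1),\qquad\lambda_k=\frac{\kappa\sqrt k}{2a}.
$$
Take a nonzero $h\in C_c^\infty(0,1)$, extended periodically, and set $\tilde h=h(\cdot-\pi)$. Define $W_k$ by
$$
y_+=(h+\varepsilon_k\tilde h)(x_2)\,e^{ikx_1},\qquad y_-=-i(\tilde h+\varepsilon_kh)(x_2)\,e^{ikx_1},\qquad\varepsilon_k=\frac{\lambda_k}{2ak}.
$$
We have $Vh=-ah$, $V\tilde h=a\tilde h$ and $\lambda_k\varepsilon_k=O(1)$. Up to $O(1)$ and the factor $e^{ikx_1}$, the two components are thus
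$$-i\lambda_k\tilde h+i\lambda_k(\tilde h-ih)=\lambda_kh,\qquad\lambda_kh-i\lambda_k(\tilde h-ih)=-i\lambda_k\tilde h .$$
Hence $\|(\lambda_k-\cL)W_k\|_{L^2}=O(1)$, while $\|W_k\|_{L^2}$ is bounded above and below. Duhamel's formula reads
$$
e^{\lambda_kT}W_k=e^{T\cL}W_k+\int_0^Te^{\lambda_kt}e^{(T-t)\cL}(\lambda_k-\cL)W_k\,dt .
$$
With \eqref{group}, it gives $\|W_k\|_{L^2}\leq C(e^{-\lambda_kT}+\lambda_k^{-1})\to0$, a contradiction. $\blacksquare$

\section{Appendix}

\subsection{Paraproducts}

We use a symmetric version of Bony's paraproduct \cite{Bo}, with a sharp cut-off. Normalize the Fourier transform here so that $\widehat{bf}=\hat b*\hat f$, and set
$$
\widehat{T_bf}(\xi)=\int\chi(\xi,\eta)\,\hat b(\xi-\eta)\hat f(\eta)\,d\eta,\qquad\chi(\xi,\eta)=\mathbf 1_{|\xi-\eta|\leq\jp{\xi+\eta}/8}.
$$
Writing $\zeta=\xi-\eta$, the triangle inequality gives
\begin{equation}\label{supp}
\chi=1\ \Longrightarrow\ |\zeta|\leq\tfrac27\jp\eta\ \text{ and }\ \jp\xi\approx\jp\eta,\qquad\qquad\chi=0\ \Longrightarrow\ \jp\xi,\jp\eta<9|\zeta| .
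\end{equation}
For real $b$, the operator $T_b$ is real and symmetric. Moreover $\p_iT_b=T_{\p_ib}+T_b\p_i$, and $T_b=b$ if $b$ is constant.

\begin{lem}\label{lpara}
For any weight $\theta$, with constants depending only on $d$, $r$ and the index of $\theta$:
\begin{itemize}
\item[(i)] $\|T_bf\|_{H(\theta)}\lesssim|b|_0\|f\|_{H(\theta)}$ and $\|T_bf\|_{H(\theta/\mu)}\lesssim|\mu(D)^{-1}b|_0\|f\|_{H(\theta)}$;
\item[(ii)] $\|\theta(D)T_b\theta(D)^{-1}f-bf\|_{L^2}\lesssim|b|_1\|f\|_{H^{-1}}$;
\item[(iii)] $\|[T_b,T_{b'}]f\|_{H(\jp\xi\theta)}\lesssim|b|_1|b'|_1\|f\|_{H(\theta)}$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} Each estimate follows from Young's inequality and a pointwise bound on the kernel.

(i) Where $\chi=1$ we have $\theta(\xi)\approx\theta(\eta)$ and $\mu(\zeta)\lesssim\mu(\xi)$.

(ii) The kernel $\chi\,\theta(\xi)/\theta(\eta)-1$ is $O(|\zeta|/\jp\eta)$. This follows from the mean value theorem if $\chi=1$, and from \eqref{supp} if $\chi=0$.

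(iii) Let $\zeta,\zeta'$ be the frequencies of $b,b'$. The cut-offs in $T_bT_{b'}$ and $T_{b'}T_b$ are supported where $\jp\xi\approx\jp\eta$, and both equal $1$ if $|\zeta|+|\zeta'|\leq\jp\eta/20$. Their difference is thus $O((|\zeta|+|\zeta'|)/\jp\eta)$. $\blacksquare$

\subsection{Product estimates}

\begin{lem}\label{lprod}
(i) For $\sigma\geq0$,
$$
\|R_b\nabla f\|_{H^\sigma}\lesssim\|b\|_{H^\sigma}|f|_1,\qquad\|\mu(D)(bf-T_bf-T_fb)\|_{H^{\sigma+1}}\lesssim\|\mu(D)b\|_{H^\sigma}|f|_1 .
$$
(ii) Let $s>\frac d2+1$ and $0\leq\sigma\leq s-r-1$. If $Q$ is $R_bf$ or $T_fb$, then
$$
\|\mu(D)Q\|_{H^{\sigma+1}}\lesssim\|\mu(D)b\|_{H^s}\|f\|_{H^\sigma},\qquad\|\mu(D)Q\|_{H^{\sigma+1}}\lesssim\|b\|_{H^s}\|\mu(D)f\|_{H^\sigma}.
$$
(iii) For the same $s$ and $\sigma$,
$$\|bf\|_{H^\sigma}\lesssim\|b\|_{H^{s-1}}\|f\|_{H^\sigma},\qquad\|R_b\nabla f\|_{H^\sigma}\lesssim\|b\|_{H^s}\|f\|_{H^\sigma}.$$
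\end{lem}

\noindent\textbf{Proof.} Let $\zeta$ and $\eta$ be the frequencies of $b$ and $f$, and $\xi=\zeta+\eta$. By \eqref{supp}, the kernels of $R_bf$ and $T_fb$ are supported where $\jp\xi+\jp\eta\lesssim\jp\zeta$. There $\mu(\xi)\lesssim\mu(\zeta)$.

(i) The first bound follows from $\jp\xi^\sigma\lesssim\jp\zeta^\sigma$ and Young's inequality. In the second, the kernel $1-\chi(\xi,\eta)-\chi(\xi,\zeta)$ vanishes unless $\jp\zeta\approx\jp\eta$. In that case $\mu(\xi)\jp\xi^{\sigma+1}\lesssim\mu(\zeta)\jp\zeta^\sigma\jp\eta$.

(ii) After dividing by the weights of $b$ and $f$, both kernels are bounded by a multiple of
$$\max\Big(1,\frac{\jp\xi}{\jp\eta}\Big)^r\ \frac{\jp\xi^{\sigma+1}}{\jp\eta^\sigma\jp\zeta^s}.$$
If $|\eta|\leq|\xi|$, this is $O(\jp\eta^{1-s})$, because $\sigma+r+1\leq s$. If $|\xi|\leq|\eta|$, it is $O(\jp\xi^{1-s})$. Since $\jp\cdot^{1-s}\in L^2$, we conclude with $L^2*L^1\subset L^2$ in the first case and with $L^2*L^2\subset L^\infty$ in the second.

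(iii) The first bound is the usual product law, as $s-1>\frac d2$ and $0\leq\sigma\leq s-1$. The second follows by applying it to the functions with Fourier transforms $\jp\zeta|\hat b|$ and $|\hat f|$, since $|\eta|\lesssim\jp\zeta$ on the support of the kernel. $\blacksquare$

\end{document}
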